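\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}\newcommand{\HH}{\mathbb H}
\newcommand{\fs}{\mathfrak s}\newcommand{\ft}{\mathfrak t}
\newcommand{\SWF}{\operatorname{SWF}}\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\HF}{\mathit{HF}}\newcommand{\eps}{\varepsilon}
\newcommand{\spinc}{spin$^c$}

\begin{document}
\title{Correction terms, up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Seiberg--Witten Floer spectra to define an invariant of arbitrary closed $3$--manifolds with torsion \spinc\ structures. It constrains negative semidefinite fillings at least as strongly as the twisted correction terms of Behrens and Golla, in every characteristic. The difference can be arbitrarily large, already for rational homology spheres, where it is detected by Steenrod squares.
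\end{abstract}
\maketitle

\section{Introduction}

Donaldson \cite{D} proved that a closed, smooth, negative definite $4$--manifold has a diagonal intersection form. By a theorem of Elkies \cite{E}, this amounts to the inequality $c_1^2(\fs)+b_2\le0$ for all \spinc\ structures $\fs$. When the $4$--manifold has boundary, the right-hand side has to be replaced by an invariant of the boundary. Fr{\o}yshov \cite{F1,F2} and Ozsv\'ath and Szab\'o \cite{OS} extracted such invariants from Floer homology, for restricted classes of $3$--manifolds. Behrens and Golla \cite{BG} removed the restriction. For a negative semidefinite filling $(Z,\fs)$ of any torsion \spinc\ $3$--manifold $(Y,\ft)$, and any field $\Bbbk$, they proved
\begin{equation}\label{BG}
c_1^2(\fs)+b_2^-(Z)\le\delta_\Bbbk(Y,\ft):=4\underline d_\Bbbk(Y,\ft)+2b_1(Y),
\end{equation}
where $\underline d_\Bbbk$ is their twisted correction term. In this paper we lower the right-hand side.

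\subsection{The main results}
We associate to $(Y,\ft)$ a \emph{homotopical correction term} $\delta^\pi(Y,\ft)\in\Q\cup\{-\infty\}$, which is finite if $b_1(Y)=0$.

\begin{theorem}\label{main}
Let $(Z,\fs)$ be a smooth, negative semidefinite \spinc\ $4$--manifold with boundary $(Y,\ft)$, where $c_1(\ft)$ is torsion. Then
\[
c_1^2(\fs)+b_2^-(Z)\le\delta^\pi(Y,\ft).
\]
Moreover, $\delta^\pi(Y,\ft)\le\delta_\Bbbk(Y,\ft)$ for every torsion \spinc\ $3$--manifold and every field $\Bbbk$.
\end{theorem}

For a rational homology sphere there is also an integral correction term $\delta_\Z$, and $\delta^\pi\le\delta_\Z\le\delta_\Bbbk$. The next result shows that Theorem~\ref{main} is strictly stronger than \eqref{BG}, and that no change of coefficients makes up the difference.

\begin{theorem}\label{gap}
For every torsion \spinc\ $3$--manifold $(Y,\ft)$ and every $r>0$ there is a \spinc\ rational homology sphere $(\Sigma,\mathfrak u)$, which has a negative definite \spinc\ filling, such that
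\[
\delta^\pi(Y\#\Sigma,\ft\#\mathfrak u)\le\delta_\Bbbk(Y\#\Sigma,\ft\#\mathfrak u)-r
\quad\text{for all fields }\Bbbk,
\]
and $\delta^\pi(\Sigma,\mathfrak u)\le\delta_\Z(\Sigma,\mathfrak u)-r$.
\end{theorem}

For $b_1(Y)=0$ the definition of $\delta^\pi$ is the natural one in terms of local maps \cite{St}, and the first inequality of Theorem~\ref{main} is immediate from Manolescu's work \cite{M1}. The new points are the extension to all $3$--manifolds and the strictness. Behrens \cite{B} studied the homological invariants from the same point of view. Levine and Ruberman \cite{LR} refined \eqref{BG} by taking the image of $H^1(Z)$ in $H^1(Y)$ into account; this changes nothing when $b_1(Y)=0$. Sasahira and Stoffregen \cite{SS} defined Fr{\o}yshov-type invariants from Floer spectra for certain $3$--manifolds with $b_1>0$. We only use the spectra of rational homology spheres, and reach other $3$--manifolds as limits of surgeries.

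Theorem~\ref{main} is proved in Sections~\ref{s:def} and~\ref{s:fill}, and Theorem~\ref{gap} in Sections~\ref{s:coarse} and~\ref{s:ex}. The examples rest on a classical fact: the ring $\Z/2$ has a multiplication, but the mod $2$ Moore spectrum does not \cite{AT}. We do not claim that $\delta^\pi$ is attained by a filling, and our manifolds $\Sigma$ are not integer homology spheres.

\subsection{Notation and terminology}
Manifolds are smooth, compact and oriented, and $\F=\Z/2$. We drop \spinc\ structures from the notation when they are clear. On simply connected $4$--manifolds we identify them with their first Chern classes, and we suppress Poincar\'e duality. Put
\[
\nu(W,\fs)=\tfrac18\big(c_1^2(\fs)-\sigma(W)\big),
\]
so that the left-hand side of \eqref{BG} is $8\nu(Z,\fs)$.

\section{Review of Seiberg--Witten Floer spectra}

In this section all $3$--manifolds are \spinc\ rational homology spheres or disjoint unions of these. We work in Manolescu's $S^1$--equivariant stable category \cite{M1}. Write $S^c$ for the sphere of the representation $c\,\mathbb C$, with $c\in\Q$ interpreted formally, and $X^*$ for the dual of $X$. The fixed-point spectrum of $\SWF(Y)$ is $S^0$. A map is \emph{local} if it has degree one on fixed points. If $b-a$ is a nonnegative integer, obstruction theory shows that there is exactly one local map $S^a\to S^b$.

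The symbols $H_*(X)$ and $H^*(X)$ denote reduced Borel homology and cohomology, with coefficients in $\F$ unless otherwise indicated. We use the following results.
\begin{enumerate}
\item[(S1)] A negative definite cobordism $(W,\fs)$ from $Y$ to $Y'$ with $b_1(W)=0$ induces a local map $S^{\nu(W,\fs)}\wedge\SWF(Y)\to\SWF(Y')$. These maps compose under gluing \cite{M1,Kh,M2,KLS}.
\item[(S2)] We have $\SWF(-Y)\simeq\SWF(Y)^*$. Disjoint unions and connected sums correspond to smash products. If $Y$ is a lens space, then $\SWF(Y)\simeq S^{d(Y)/2}$ \cite{M1,DSS}.
\item[(S3)] With coefficients in $\Z$ or a field, $H_*(\SWF(Y))\cong\HF^+(Y)$ as absolutely graded $U$--modules. See \cite{LM,KLT}, and \cite{CGH,CG,R} for the gradings.
\item[(S4)] Let $Y$ bound a negative definite star-shaped plumbing of spheres. The maps (S1) of the plumbing identify its zeroth lattice homology with $H^{-*}(\SWF(-Y);\Z)$ \cite[Theorem 1.1 and \S2.3]{DSS}. The former is the $\Z[U]$--module generated by the characteristic vectors $K$ restricting to $\ft$, placed in degree $2\nu(K)$. Its relations identify the $U$--multiples of $K$ and $K+2v$ of equal degree, for $v$ a vertex. It is the module of a graded root \cite{N}, so it has a free resolution of length one.
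\end{enumerate}
We also need the \emph{adjunction relation} \cite[\S3.5]{DSS}. Suppose that the cobordism in (S1) contains a sphere $T$ of negative square, and let $c$ be the smaller of $\nu(W,\fs)$ and $\nu(W,\fs+T)$. Then $\fs$ and $\fs+T$ induce the same map $S^c\wedge\SWF(Y)\to\SWF(Y')$. Indeed, one cuts along the lens space surrounding $T$ and uses the uniqueness of local maps between spheres.

Let $X$ be a complex suspension of some $\SWF(Y)$. In high degrees $H_*(X;\Z)$ agrees with the homology of the fixed points. Multiplying the generators by powers of $U$ gives classes $u_c\in H_{2c}(X;\Z)$ with $Uu_c=u_{c-1}$. Local maps preserve the $u_c$. A class $\xi\in H^{2c}(X)$ is non-torsion over $\F[U]$ if and only if $\langle\xi,u_c\rangle\ne0$. Classes of degree $2c$ and $2c+1$ are said to have \emph{level} $c$.

\section{Homotopical correction terms}\label{s:def}

\subsection{Rational homology spheres}
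For $X$ as above, and $R=\Z$ or a field, let
\begin{align*}
\delta^\pi(X)&=8\max\{c: \text{there is a local map }S^c\to X\},\\
\delta_R(X)&=8\min\{c: u_c\ne0\text{ in }H_{2c}(X;R)\}.
\end{align*}
We write $\delta^\pi(Y)$ and $\delta_R(Y)$ when $X=\SWF(Y)$. By (S3), $\delta_\Bbbk(Y)=4d_\Bbbk(Y)$, in agreement with \eqref{BG}. The inclusion of the fixed points gives a local map for $c\ll0$. Since $u_{c-1}=0$ in the homology of $S^c$, we have
\begin{equation}\label{compare}
-\infty<\delta^\pi\le\delta_\Z\le\delta_\Bbbk.
\end{equation}

\subsection{Arbitrary $3$--manifolds}
Let $(Y,\ft)$ be a torsion \spinc\ $3$--manifold with $b=b_1(Y)$. A \emph{marking} is a framed link $\gamma_1\cup\dots\cup\gamma_b$ representing a basis of $H_1(Y;\Q)$, together with an extension of $\ft$ over the corresponding $2$--handles.

For even $n\ge0$, add $n$ to each framing. This gives a cobordism $M_n$ from $Y$ to a rational homology sphere $Y_n$. The given extension trivialises the determinant line over the cores, and hence over each $\gamma_i$. Since $n$ is even, $\ft$ has an extension over $M_n$ with vanishing relative Chern numbers on the cores. Let $\ft_n$ be its restriction to $Y_n$.

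\begin{definition}
The \emph{homotopical correction term} of $(Y,\ft)$ is
\[
\delta^\pi(Y,\ft)=\inf_{\text{markings}}\ \liminf_{n\to\infty}\ \delta^\pi(Y_n,\ft_n).
\]
\end{definition}

For $b=0$ this is the previous definition.

\begin{proposition}\label{below}
We have $\delta^\pi(Y,\ft)\le\delta_\Bbbk(Y,\ft)$ for every field $\Bbbk$.
\end{proposition}
\begin{proof}
The manifold $-M_n$ is a cobordism from $Y_n$ to $Y$ with vanishing intersection form. Theorem 4.1 of \cite{BG} states that $8\nu(W,\fs)\le\delta_\Bbbk(Y'')-\delta_\Bbbk(Y')$ for a negative semidefinite cobordism $W$ from $Y'$ to $Y''$, provided that $H_1(Y';\Q)$ injects into $H_1(W;\Q)$. Hence $\delta_\Bbbk(Y_n,\ft_n)\le\delta_\Bbbk(Y,\ft)$. Now apply \eqref{compare} to $Y_n$.
\end{proof}

\section{Negative semidefinite fillings}\label{s:fill}

Theorem~\ref{main} follows from Proposition~\ref{below} and the next result.

\begin{proposition}
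Let $(Z,\fs)$ be a negative semidefinite filling of a marked $(Y,\ft)$. For all large even $n$ there is a local map $S^{\nu(Z,\fs)}\to\SWF(Y_n,\ft_n)$.
\end{proposition}

The natural filling $Z\cup M_n$ of $Y_n$ has $b_2^+=b$. We compensate with a $b$--parameter family of metrics. The method combines the neck-stretching of Kronheimer and Mrowka \cite{KM1} with families of the kind used by Konno \cite{Ko}.

\begin{proof}
Surgery on loops reduces $b_1(Z)$ to zero without changing $c_1^2$ or $b_2^\pm$. If $b=0$ we are done by (S1). Otherwise, the new handles give classes dual to the radical of the intersection form of $Z$, on which $c_1(\fs)$ vanishes. Thus $Z\cup M_n$ has $b_2^+=b$ and the same value of $\nu$ as $Z$.

\emph{Surfaces.} Choose $m$ such that $m$ parallel copies of each $\gamma_i$ bound a surface in $Z$. Blow up to make these $b$ surfaces disjoint. Cap off the $i$th surface with $m$ discs in the $i$th handle. The discs can be taken to meet in $n$ positive $m$--fold points. We obtain orthogonal classes $D_i$ with $D_i^2=m^2n+\text{const}$ and with $c_1\cdot D_i$ independent of $n$. For large $n$ they span a maximal positive subspace.

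Resolve a fixed number of the multiple points and blow up the rest, the number being chosen so that the resulting square is nonnegative. Then blow up ordinary points to make the square zero. After adding tubes we get a connected embedded surface $D_i^+$, whose genus $g$ does not depend on $n$ or $i$. Its class is $D_i-\sum m_jE_j$, with all $m_j>0$. Reflecting in these $E_j$ and reversing the orientation gives a surface $D_i^-$ in the class $-D_i-\sum m_jE_j$. Surfaces with different indices $i$ are disjoint.

Let $W$ be the blown-up manifold. Extend the \spinc\ structure so that $c_1$ is $-1$ on every exceptional sphere. Then $\nu(W)=\nu(Z,\fs)$, and $c_1\cdot D_i^\pm\ge n-\text{const}$.

\emph{A family.} Fix $T>0$. For $\tau\in Q=[-1,1]^b$ put $T_i=T\max(0,2|\tau_i|-1)$. Choose a family of metrics that depends on $\tau_i$ only near $D_i^+\cup D_i^-$, as follows. When $\pm\tau_i\ge\frac12$, the surface $D_i^\pm$ is surrounded by a product neck $[0,T_i+1]\times S^1\times\Sigma_g$, with a standard metric on $S^1\times\Sigma_g$. For $|\tau_i|\le\frac12$ use an interpolation independent of $T$.

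On the $i$th neck choose a closed $2$--form in the class $T_iD_i^\pm$. It can be taken compactly supported, pulled back from the first two factors, and bounded pointwise by an absolute constant. Let $\eta_\tau$ be the sum of these forms. Perturb the curvature equation by $\eta_\tau^+$, normalised so that reducible solutions exist exactly when the self-dual part of $a_\tau=c_1+[\eta_\tau]$ vanishes.

Suppose that a solution on $W$ extends to a finite type trajectory on $[0,\infty)\times Y_n$. The Chern--Simons--Dirac functional of its boundary value is at least the least critical value. The energy identity \cite[Proposition 4.5.2]{KM2} therefore bounds $\|F_A\|_{L^2}^2$ by a constant $C_n$ plus an absolute multiple of $\|\mathrm{scal}\|_{L^2}^2+\|\eta_\tau\|_{L^2}^2$. Integrating $F_A$ over the copies of $\Sigma_g$ in the necks gives a lower bound. Together,
\[
c_g(n-\text{const})^2\sum T_i\le\|F_A\|_{L^2}^2\le C_n'+C_g\sum T_i,
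\]
where $c_g,C_g>0$ depend only on $g$, and $C_n'$ is independent of $T$ and $\tau$. Take $n$ large and then $T$ large. There are then no such solutions for $\tau\in\partial Q$.

\emph{The map.} We apply the relative Bauer--Furuta construction \cite{M1,Kh} over $Q$, as in \cite{KT}. In a finite-dimensional approximation, let $K_1$ be the set of boundary values of the approximate solutions in a large ball. Let $K_2\subset K_1$ come from those on its boundary sphere. Let $A^+$ be the set of points whose forward orbit stays in the isolating neighbourhood. The construction uses an index pair containing $(K_1,K_2)$. By \cite[Theorem 4]{M1}, the only requirement on $K_2$ is that it be compact and miss $A^+$.

The part of $K_1$ coming from $\partial Q$ also misses $A^+$, once the approximation is fine enough. Otherwise the convergence lemma used in that construction would produce a solution of the kind just excluded. So we may add this part to $K_2$, and we obtain a map
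\[
(Q/\partial Q)\wedge S^{\nu(W)}\longrightarrow(\R^b)^+\wedge\SWF(Y_n,\ft_n).
\]

It remains to compute the degree on fixed points. There the flow is linear and the equations are affine. The curvature equation, together with the projection of the boundary value to the unstable subspace, has injective linear part with cokernel $H^+_\tau$. Hence the degree is, up to sign, that of the section $a_\tau^+$ of $H^+_\tau$ over $\partial Q$.

For large $T$ and $\tau\in\partial Q$ we have $a_\tau^2=c_1^2+2\sum T_i\,c_1\cdot D_i^\pm>0$. So $a_\tau^+$ is homotopic to $a_\tau$ through classes of positive square. Orthogonal projection to the span of the $D_i$ does not vanish on such classes, and it trivialises $H_\tau^+$. On the face $\tau_i=\pm1$, the number $a_\tau\cdot D_i=c_1\cdot D_i\pm TD_i^2$ has sign $\pm$. The degree is therefore $\pm1$. Desuspending, and changing the sign if necessary, gives the local map.
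\end{proof}

\section{Floer homology up to bounded error}\label{s:coarse}

From now on we consider surgeries on a fixed link with varying framings. The symbol $O(1)$ denotes a quantity bounded independently of the framings and \spinc\ structures. Two graded $\F[U]$--modules are \emph{close} if they are joined by boundedly many maps that shift levels by $O(1)$ and have kernel and cokernel killed by $U^{O(1)}$.

A cyclic summand of a finitely generated graded module occupies an interval of levels, called a \emph{bar}. Passing to a close module moves endpoints by $O(1)$, and may create or delete bars of length $O(1)$. We call those bars \emph{short} and the others \emph{long}. By (S3), the finite bars of $H^*(\SWF(Y))$ and $\HF^-(Y)$ agree up to $O(1)$, and the infinite bar of the first begins where that of the second ends.

For a function $w$ on $\Z^d$ with values in a coset of $\Z$, let $Z_c(w)$ be the union of the unit cubes on whose vertices $w\ge c$. Define the lattice homology by
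\[
\HH_j(w)=\bigoplus_c H_j^{\mathrm{lf}}(Z_c(w);\F).
\]
Here chains are locally finite, the $c$th summand has level $c$, and $U$ is induced by inclusion.

\begin{lemma}\label{MO}
Let $W$ be the trace of a surgery on a fixed link $L$, with nondegenerate linking matrix. Let $K$ be characteristic and put $w(z)=\nu(W,K+2z)$ for $z\in\Z^L$. There is a spectral sequence with at most $|L|+1$ columns, converging to $\HF^-(\partial W,K;\F)$, whose $j$th column on the second page is close to $\HH_j(w)$.
\end{lemma}
\begin{proof}
We use the link surgery formula \cite[Theorem 1.1]{MO}. In the given \spinc\ structure, its complex is a product of complexes $C_\square$ indexed by the unit cubes in $\R^L$. The differential maps $C_\square$ to itself and to the complexes of the faces of $\square$.

The complex $C_\square$ is the generalised Floer complex $\mathfrak A^-(L',\mathbf s)$ of the sublink spanning $\square$. Here $s_i$ is, up to $O(1)$, the increment of $w$ along $\square$ in the $i$th direction. Its homology is $\F[U]$ plus torsion, and the maps to codimension one faces are isomorphisms after inverting $U$. These complexes stabilise when a coordinate $|s_i|$ is large. Consequently only finitely many torsion modules occur, and the generator of $\F[U]$ lies $\sum\max(0,-s_i)+O(1)$ levels below that of the initial vertex.

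By the absolute grading formula of \cite{Z}, the generator at a vertex $z$ has level $w(z)+O(1)$. The increments of $w$ vary by $O(1)$ over a cube. So the generator for $\square$ has level $\min_\square w+O(1)$. Filtering by the dimension of $\square$ gives a first page close, as a complex, to the chain complex defining $\HH_*(w)$.
\end{proof}

We will use two \emph{truncations}. Let $t$ be one of the coordinates.
\begin{enumerate}
\item[(T1)] If, on each line in the $t$--direction, $w$ decreases weakly to $-\infty$ away from $[\alpha,\beta]$, we may restrict to $\alpha\le t\le\beta$.
\item[(T2)] If $w$ increases weakly away from $[\alpha,\beta]$ on each such line, we may divide by the chains in $\{t\le\alpha\}\cup\{t\ge\beta\}$.
\end{enumerate}
The chain homotopies push a cube towards the slab in (T1), and towards infinity in (T2). They can be applied to several coordinates in turn. In one variable, a strictly concave or convex quadratic function thus has homology $\F[U]$, generated at its extremal value.

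For $n>0$ put
\[
h_n(t)=\max_{k\in\Z}\big(kt-\tfrac12nk(k-1)\big).
\]
This function has slope $k$ on $[(k-1)n,kn]$. On $[-n,n]$ it equals $t_+=\max(t,0)$.

\begin{lemma}\label{legs}
Fix signs $\eps_a$ and integral linear forms $\ell_a$, and let $\kappa$ be an integral affine function. Put
\begin{align}
w(x,k)&=\kappa(x)+\sum_a\eps_a\big[k_a(\ell_a(x)-\theta_a)-\tfrac12n_ak_a(k_a-1)\big],\label{w}\\
G(x)&=\kappa(x)+\sum_a\eps_ah_{n_a}(\ell_a(x)-\theta_a).\notag
\end{align}
If all $n_a$ are large, then $\HH_{j+e}(w)$ is close to $\HH_j(G)$, where $e$ is the number of negative $\eps_a$.
\end{lemma}
\begin{proof}
Filter by the dimension of the cube $\sigma$ in the $x$--coordinates. The piece over $\sigma$ is the complex of $w_\sigma(k)=\min_{x\in\sigma}w(x,k)$. Fix a vertex $x_0$ of $\sigma$, and let $k^*$ be extremal for $w(x_0,\cdot)$ in each variable.

The function $w_\sigma-w(x_0,\cdot)$ has increments $O(1)$, while $w(x_0,\cdot)$ has second differences $-\eps_an_a$. So (T1) and (T2) reduce the piece to a box of bounded size around $k^*$. On that box, $w_\sigma$ differs from $w(x_0,\cdot)$ by a constant plus $O(1)$. Since $w(x_0,\cdot)$ is a sum of functions of one variable, the homology is close to one copy of $\F[U]$, in dimension $e$. Its generator has level $w_\sigma(k^*)+O(1)=\min_\sigma G+O(1)$.

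Face maps are isomorphisms after inverting $U$, as one sees in a common box. Up to closeness, the first page is therefore the complex of $G$, placed in a single row. The lemma follows.
\end{proof}

\section{Computations and examples}\label{s:ex}

\subsection{A piecewise linear function}
Divide $\Omega=[0,16]\times[0,24]$ into six squares of side $8$. Consider the rectangles $R_j=I_j\times J_j$ given by
\[
\begin{array}{lll}
R_1=[0,8]\times[0,8],&R_2=[0,8]\times[16,24],&R_3=[8,16]\times[8,16],\\
R_4=[8,16]\times[0,24],&R_5=[0,16]\times[0,16],&R_6=[0,16]\times[8,24].
\end{array}
\]
In the free abelian group on the squares,
\begin{equation}\label{two}
2\Omega=R_1+R_2-R_3+R_4+R_5+R_6.
\end{equation}
The quotient by the $R_j$ is $\Z/2$, generated by $\Omega$. Indeed, $R_1,R_2,R_3$ are single squares, and $R_4,R_5,R_6$ give the pairwise sums of the other three.

We use variables $s=(s_1,s_2)\in\Omega$ and $p=(p_1,\dots,p_6,q_1,\dots,q_6)\in[0,1]^{12}$. Put
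\[
\psi(p)=\sum_{j<l}\min(p_j,p_l)+\sum_j\min(1-p_j,q_j).
\]
The zero set $\Pi$ of $\psi$ is a star with centre $0$ and six spokes. Along the $j$th spoke, first $p_j$ and then $q_j$ runs from $0$ to $1$. Let
\[
\tau(t;[\alpha,\beta],h)=(t-\alpha)_+-(t-\alpha-h)_+-(t-\beta+h)_++(t-\beta)_+.
\]
For $0\le2h\le\beta-\alpha$ this is a trapezoid of height $h$ on $[\alpha,\beta]$. Define
\[
f_1(s_1,p)=\sum_{\theta\in\{0,8,16\}}\tau(s_1;[\theta-h_\theta,\theta+h_\theta],h_\theta)+\sum_j\tau(s_1;I_j,q_j),
\]
where $h_\theta=3-3\sum p_j$, the sum being over those $j$ with $\theta$ interior to $I_j$. Define $f_2(s_2,p)$ in the same way, using $\{0,8,16,24\}$ and the $J_j$. Finally, set
\[
f=f_1+f_2-\sum q_j,\qquad\Lambda=\max f,\qquad\varphi=f-M\psi,
\]
where $M$ is a large integer.

At the centre of $\Pi$, we have $f\ge3$ on all grid lines and $\min f=0$. Along the $j$th spoke, $f\ge2$ on $\partial R_j$ and on $\partial\Omega$. At the end of that spoke, $f\ge1$ on $R_j$.

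Let $Z_c=\{\varphi\ge c\}$, and let $\partial_sZ_c$ be its part with $s\in\partial\Omega$.

\begin{lemma}\label{top}
For $-\Lambda-1\le c<1$, the homology $H_*(Z_c,\partial_sZ_c;\F)$ is one-dimensional and lies in dimension two. The map to $H_2(\Omega,\partial\Omega;\F)$ is an isomorphism for $c\le0$ and is zero for $c>0$. Inclusions between levels in $(0,1)$ induce isomorphisms.
\end{lemma}
\begin{proof}
Triangulate the domain so that $f$ and $\psi$ are affine on simplices. For large $M$, we have $\varphi<-\Lambda-1$ at all vertices where $\psi>0$. Moreover, in each simplex $\varphi$ increases along the join lines towards the face $\{\psi=0\}$. Retracting along these lines, we may replace $Z_c$ by its part over $\Pi$. That part contains $\partial\Omega\times\Pi$, and $H_*(\Omega\times\Pi,Z_c)$ is the locally finite homology of the complement $O_c$.

On the first half of a spoke, $f$ decreases weakly as $p_j$ increases. So the part of $O_c$ over $\{0<p_j\le1,\ q_j=0\}$ is fibred in half-open intervals, and is acyclic.

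On the second half, erase the grid lines through the interiors of $I_j$ and $J_j$. Then $R_j$ is a cell of the coarser grid. In each cell the set $\{f<c\}$ is open and convex. The minimum of $f$ is $q_j$ on $R_j$, and is $0$ or $-q_j$ on every other cell. Over $0<q_j\le1$, each of the other cells thus contributes either nothing or a family of open discs over a half-open interval. These parts are acyclic too.

If $c\le0$ nothing is left. If $0<c<1$, we are left with six open $2$--cells over the centre, one in each square, and one open $3$--cell for each $R_j$. The boundary of this $3$--cell is the sum of the $2$--cells in $R_j$. Modulo two, the resulting complex has rank one homology in dimensions two and three, and $\Omega$ generates the former. The exact sequence of the triple $(\Omega\times\Pi,Z_c,\partial\Omega\times\Pi)$ finishes the proof.
\end{proof}

\subsection{The manifolds}
Write $x=(s,p)$, and write the domain of $\varphi$ as $\prod[0,\beta_i]$. The function $\varphi$ is an integral affine function plus a sum of terms $\eps(\ell(x)-\theta)_+$, with $\eps=\pm1$ and integral $\ell$ and $\theta$. Each $\ell$ involves at most one $s_i$, and does so with coefficient one.

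For a large integer $N$ we choose data $(\eps_a,\ell_a,\theta_a,n_a)$, called \emph{legs}, of two kinds.
\begin{itemize}
\item For each term above, take $(\eps,\ell,\theta N,\rho N)$ and $(-\eps,\ell,\theta'N,\rho N)$. Here $\theta'$ is an integer exceeding $\ell$ on the domain, and $\rho$ is a fixed large integer.
\item For each coordinate $x_i$, take $M'$ copies of $(\eps,-x_i,0,\beta_iN)$. Here $\eps=1$ for the $s$--coordinates and $\eps=-1$ for the $p$--coordinates.
\end{itemize}
For a suitable $\kappa$, whose linear part is independent of $N$, the function $G$ of Lemma~\ref{legs} satisfies
\[
G(x)=N\varphi(x/N)\quad\text{on }\prod[0,\beta_iN].
\]
Each pair of legs of the first kind contributes a function whose slopes are bounded on all of $\R^{14}$, independently of $N$. Fix $M'$ large. Then $G$ is strictly monotone in $x_i$ outside $[0,\beta_iN]$. It increases outwards in the $s$--coordinates and decreases outwards in the $p$--coordinates.

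We realise these data by a framed link. Start with two split $0$--framed unknots $S_1,S_2$. For each leg add an unknot $D_a$ with framing $-\eps_an_a$. It is a meridian of $S_i$ if $\ell_a$ involves $s_i$, and is split otherwise. Then add $0$--framed unknots $T_1,\dots,T_{12}$, bounding disjoint discs that miss the $S_i$. Choose orientations and discs so that the linking numbers of $D_a$ with the $S_i$ and $T_j$ are the coefficients of $\eps_a\ell_a$. The unframed link is independent of $N$.

Let $W$ be the trace and $A_N=\partial W$. We use the same letters for the link components and for the corresponding spheres in $W$. The orthogonal complement of the legs carries the form
\begin{equation}\label{form}
\sum_a\frac{\eps_a\ell_a(x)^2}{n_a}=\frac{M'}N\Big(\frac{s_1^2}{16}+\frac{s_2^2}{24}-|p|^2\Big).
\end{equation}
In particular, $A_N$ is a rational homology sphere.

Let $K$ be the characteristic vector with $K\cdot D_a=\eps_a(n_a-2\theta_a)$, whose values on the $S_i$ and $T_j$ are twice the coefficients of $\kappa$. Put $\mu=\kappa(0)-\nu(W,K)$. Then $\mu+\nu(W,K+2(x,k))$ is the function \eqref{w}. Define
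\[
X_N=S^\mu\wedge\SWF(A_N,K).
\]

\begin{proposition}\label{bars}
Up to errors $O(1)$ in the endpoints, the bars of $H^*(X_N)$ are as follows. The infinite bar begins at $0$. Exactly one other long bar meets $(-(\Lambda+1)N,N)$; it begins at $0$ and reaches at least $N$. No finite long bar reaches above $\Lambda N$.
\end{proposition}
\begin{proof}
Apply Lemmas~\ref{MO} and~\ref{legs}, then (T1) to the $p$--coordinates and (T2) to the $s$--coordinates. On the remaining box $G$ is uniformly Lipschitz. So the second page is close to $\bigoplus_cH_*(Z_{c/N},\partial_sZ_{c/N};\F)$, which vanishes above level $\Lambda N$.

In the stated range of levels this module lies in one column, by Lemma~\ref{top}. The later differentials and extensions shift levels by $O(1)$, so in this range they only affect $U^{O(1)}$--torsion. The part of level at most $0$ is non-torsion on the second page, and remains so because the other columns are torsion. Lemma~\ref{top} now gives the bars.
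\end{proof}

\subsection{Steenrod squares}
We compute Steenrod squares on $X_N$ by comparing it with Seifert spaces.

Let $P\subset W$ be a regular neighbourhood of $S_1$, $S_2$ and all the legs. It is the disjoint union of two star-shaped plumbings and some disc bundles. By \eqref{form}, its complement $V$ is negative definite. For $p\in\Z^{12}$ let $K_p=K+2\sum p_jT_j$, where we now number all twelve coordinates consecutively. Put
\[
E_p=S^{\mu+\nu(V,K_p)}\wedge\SWF(\partial P,K_p).
\]
By (S1) there is a local map $E_p\to X_N$.

Attach $0$--framed $2$--handles to $P$ along meridians of $S_1$ and $S_2$. Extend $K_p$ so that it takes the value $-2s_i$ on the $i$th new sphere. This cancels the $S_i$ and gives a negative definite cobordism from $\partial P$ to sums of lens spaces, the boundaries of the legs. The invariant $d/2$ of the boundary of a leg is the extremum of $\nu$ over the extensions to its disc bundle. It is the maximum for negative framing and the minimum for positive framing. Additivity of $\nu$ therefore shows that we get a local map
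\[
e_s\colon E_p\to S^{G(s,p)},\qquad s\in\Z^2.
\]
For $c\ge G(s,p)$, let $e_s^c\in H^{2c}(E_p;\Z)$ be the pull-back of the generator.

\begin{lemma}\label{caps}
The group $H^*(E_p;\Z)$ is torsion-free, and the $e_s^c$ span $H^{2c}(E_p;\Z)$. Let $R$ be a rectangle with integral corners such that $G(\cdot,p)>c$ on $\partial R$. There is a unique class $[R]\in H_{2c}(E_p;\Z)$ that pairs with $e_s^c$ to $1$ for $s\in R$, and to $0$ otherwise.
\end{lemma}
\begin{proof}
Consider one of the two stars. Closing off the lens spaces in the above cobordism with negative definite linear plumbings gives the negative definite star-shaped filling of the reversed boundary. By (S1), each generator in (S4) is a $U$--multiple of the class of a cobordism with some index $s_i$. Each relation in (S4) changes $s_i$ by at most one.

The two modules lie in even degrees and have free resolutions of length one. By the K\"unneth spectral sequence over $\Z[U]$, the even part of $H^*(E_p;\Z)$ is their tensor product and the odd part is $\operatorname{Tor}_1$. The tensor product is presented by identifying generators, so it is free abelian. The group $\operatorname{Tor}_1$ embeds in a free abelian group. No relation in degree $2c$ crosses $\partial R$, which gives the class $[R]$.
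\end{proof}

Next let $p$ and $p'$ be adjacent lattice points, with $K_{p'}=K_p+2T_j$. Blow up the intersection points of $T_j$ with the legs. Write the proper transform of $T_j$ as $\tilde T=T_j-\sum\mathcal E_i$. Let $\tilde P$ be a neighbourhood of $S_1$, $S_2$ and the proper transforms of the legs. It is disjoint from $\tilde T$. The vectors
\[
K_p+\sum\mathcal E_i\qquad\text{and}\qquad K_{p'}-\sum\mathcal E_i
\]
differ by $2\tilde T$. So they agree on $\tilde P$, and their values of $\nu$ differ by $K\cdot T_j/2=O(1)$.

The complement of $\tilde P$ is $B\cup V$, where $B$ consists of $(-1)$--framed handles on meridians of legs. The framings have changed by $O(1)$, so \eqref{form} shows that $B$ is negative definite for large $N$. Define $E_{pp'}$ from $\partial\tilde P$ in the same way as $E_p$, using the smaller of the two values of $\nu(B\cup V)$. Then $B$ gives local maps
\[
E_p\longleftarrow E_{pp'}\longrightarrow E_{p'}.
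\]
By the adjunction relation for $\tilde T$, the two composites to $X_N$ agree.

Lemma~\ref{caps} holds for $E_{pp'}$ as well. For $p$ in the box and $s\in N\Omega$, the extremal $k_a$ are bounded, so the level of its map $e_s$ is $G(s,p)+O(1)$. The handles of $B$ and those defining $e_s$ are attached along disjoint curves, and so can be attached in either order. Hence the classes $e_s^c$ of $E_p$ and $E_{p'}$ pull back to those of $E_{pp'}$. Dually, both maps send $[R]$ to $[R]$ whenever all three classes are defined.

Let $p$ run over the lattice points of the tree $N\Pi$, and $pp'$ over its edges. Form the cofibre sequence
\begin{equation}\label{cofibre}
\bigvee E_{pp'}\longrightarrow\bigvee E_p\longrightarrow E,
\end{equation}
where the first map is the difference of the two maps on each edge. The maps $E_p\to X_N$ extend to a map $\iota\colon E\to X_N$. We write $u_c$ also for the image in $E$ of the class $u_c$ of $E_0$.

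\begin{lemma}\label{order}
For $c<N$ we have $2u_c=0$ in $H_{2c}(E;\Z)$, and hence in $H_{2c}(X_N;\Z)$.
\end{lemma}
\begin{proof}
Along the $j$th spoke, $G\ge2N$ on the boundary of $NR_j$. So $[NR_j]$ is defined at all vertices and edges of the spoke, and its image in $E$ is constant. At the end of the spoke it is zero, since there $G\ge N$ on $NR_j$. At the centre, the classes $[R]$ are additive in the six squares. Also $[N\Omega]=u_c$ there, because $G>c$ outside $N\Omega$. Now apply \eqref{two}.
\end{proof}

Call a non-torsion class in $H^{2c}$ \emph{good} if $4\mid c$ and it is killed by $\Sq^2$ and $\Sq^4$. Call it \emph{pure} if it is also killed by $\Sq^1$, and hence by $\Sq^3=\Sq^1\Sq^2$. By the Cartan formula, multiplication by $U^4$ preserves both properties, and the product of a good class with a pure class is good.

The image of multiplication by a power of $U$ is closed under Steenrod squares. After inverting $U$, a non-torsion class of degree $2c$ has total square $(1+U)^c$ times itself. Consequently:
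\begin{itemize}
\item[$(*)$] if the infinite bar begins, and all finite long bars end, at levels at most $O(1)$, then there is a pure class of level at most $O(1)$.
\end{itemize}

\begin{proposition}\label{moore}
There is a good class $\xi\in H^*(X_N)$ of level $O(1)$ such that $\zeta=\Sq^1\xi$ is a nonzero element of the long bar beginning at $0$, and
\[
\Sq^2\zeta=0,\qquad\Sq^4\zeta\in\{0,U^2\zeta\}.
\]
\end{proposition}
\begin{proof}
Let $\xi'\in H^{2c}(X_N)$ be non-torsion, with $c<N$. If $\iota^*\Sq^1\xi'$ vanished, then $\iota^*\xi'$ would lift to a class with coefficients in $\Z/4$, pairing with $u_c$ to an odd number. This contradicts Lemma~\ref{order}. So $\iota^*\Sq^1\xi'\ne0$.

Take $\xi=U^C\xi_0$, where $\xi_0$ generates the infinite bar. Choose $C=O(1)$ large, and such that the level $c$ of $\xi$ is divisible by four. By Proposition~\ref{bars} and the preceding paragraph, the submodule $U^CH^*(X_N)$ is spanned in levels $c,c+1,c+2$ by the $U$--multiples of $\xi$ and $\zeta$. It contains all squares of $\xi$ and $\zeta$. Thus $\xi$ is good, $\Sq^2\zeta\in\{0,U\zeta\}$, and $\Sq^4\zeta\in\{0,U^2\zeta\}$.

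By Lemma~\ref{caps}, the degree $2c$ cohomology of each $E_p$ and $E_{pp'}$ is spanned by classes pulled back from spheres. As $c$ is even, $\Sq^1$ and $\Sq^2$ vanish on it. So $\iota^*\zeta$ restricts to zero on every $E_p$. It is therefore the coboundary, in \eqref{cofibre}, of a class of degree $2c$, and this gives $\iota^*\Sq^2\zeta=0$. On the other hand $\iota^*(U\zeta)=\iota^*\Sq^1(U\xi)\ne0$. Hence $\Sq^2\zeta=0$.
\end{proof}

\begin{proposition}\label{square}
For large $N$, $H^*(X_N\wedge X_N)$ has no good class of level at most $N/2$.
\end{proposition}
\begin{proof}
Suppose that $\omega$ is such a class. We use the K\"unneth sequence over $\F[U]$. Two finite bars, with initial levels $a,a'$ and lengths $l\le l'$, contribute two bars of length $l$. These begin at $a+a'$ in the tensor product and at $a+a'+l'+O(1)$ in $\operatorname{Tor}$. By Proposition~\ref{bars}, the only long bars near level $N/2$ are thus the four tensor products of the bars of $\xi$ and $\zeta$.

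After multiplying by a power of $U^4$, we may therefore assume
\[
\omega=U^j\,\xi\otimes\xi+\alpha\,U^{j-1}\zeta\otimes\zeta,
\]
where $\alpha\in\F$, $4\mid j$ and $j=N/2+O(1)$. Note that $U^{j+1}\zeta\otimes\zeta\ne0$. The Cartan formula and Proposition~\ref{moore} give
\[
\Sq^2(\xi\otimes\xi)=\zeta\otimes\zeta,\qquad
\Sq^4(\xi\otimes\xi)=\Sq^2(\zeta\otimes\zeta)=\Sq^4(\zeta\otimes\zeta)=0.
\]
Hence $\Sq^2\omega=(1+\alpha)U^j\zeta\otimes\zeta$, which forces $\alpha=1$. But then
\[
\Sq^4\omega=\binom{j-1}2U^{j+1}\zeta\otimes\zeta\ne0,
\]
since $j\equiv0\pmod4$. This is a contradiction.
\end{proof}

\subsection{The integral correction term}
\begin{proposition}\label{integral}
If $N'$ is sufficiently large in terms of $N$, then
\[
\delta_\Z(X_{N'}\wedge X_N^*\wedge X_N^*)\ge-O(1).
\]
\end{proposition}
\begin{proof}
We use Heegaard Floer complexes over $\Z$, with levels shifted as for the spectra. The \emph{multiplicity} of a cycle of even degree is its image in $\HF^\infty$, which is $\Z$ in that degree. By the K\"unneth formula, we need a cycle of multiplicity one and level at least $-O(1)$ in
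\[
\mathit{CF}^-(A_{N'})\otimes_{\Z[U]}\mathit{CF}^-(-A_N\#-A_N).
\]

By Lemma~\ref{order}, the first factor has a cycle $x$ of multiplicity two at level $N'-O(1)$. Modulo two it is a torsion class. Proposition~\ref{bars} shows that it is killed modulo two by $U^k$, with $k=N'+O(1)$. So there are a chain $z$ and a cycle $y$ with
\[
\partial z=U^kx-2y.
\]
Here $y$ has multiplicity one and level $O(1)$.

By Proposition~\ref{bars} and duality, the second factor has a chain $u$ of level $O(1)$ whose reduction modulo two is a non-torsion cycle. Write $\partial u=2v$. For $N'$ large, $U^ku$ lies in the range of degrees where $\HF^-=\HF^\infty$ over $\Z$. So $U^ku=y_1+2t$ for a cycle $y_1$ of odd multiplicity and a chain $t$. It follows that $\partial t=U^kv$. Therefore
\[
y\otimes u-x\otimes t+z\otimes v
\]
is a cycle of level $O(1)$. Modulo two, it differs from $y\otimes u$ by the boundary of $U^{-k}z\otimes t$ in $\mathit{CF}^\infty$. So its multiplicity is odd.

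The product of $x$ with a generator of $\HF^-$ in the degree of $y_1$ has the same level, and has multiplicity two. A linear combination of the two cycles has multiplicity one.
\end{proof}

\subsection{The proof of Theorem~\ref{gap}}
We first add summands that guarantee the existence of a filling.

Cancelling $S_1$ and $S_2$ by $0$--framed meridians, with $s=0$, gives a negative definite cobordism from $A_N$ to a rational homology sphere $A'$. The manifold $A'$ is surgery on the remaining link, and its function in Lemma~\ref{legs} is $G(0,\cdot)$. Let $X'$ be its spectrum, normalised as before and then desuspended by $\max_pG(0,p)$.

The complement of the legs in the trace of this link is negative definite, by \eqref{form}. Applying (S1) to it, at a maximising $p$, gives a local map $S^0\to X'$. By Lemmas~\ref{MO} and~\ref{legs}, $\HF^-(A')$ has no long bar above level $O(1)$ in this normalisation. So $X'$ has a pure class of level at most $O(1)$, by $(*)$.

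Next take $P$ and $E_0$ for the parameter $N'$. Let $A''$ be the connected sum of the components of $-\partial P$, and let $X''=E_0^*$ be its normalised spectrum. We have $\min G(\cdot,0)=0$, so the dual of a suitable $e_s$ is a local map $S^0\to X''$. By the proof of Lemma~\ref{caps}, $H^*(E_0)$ vanishes below level $-O(1)$. Duality and $(*)$ give a pure class for $X''$ of level at most $O(1)$.

Define
\[
\Sigma_0=(A_{N'}\#A'')\ \#\ (-A_N\#A')\ \#\ (-A_N\#A').
\]
The cobordism $V$ and the cobordism from $A_N$ to $A'$ give negative definite \spinc\ fillings of the three brackets. Up to a complex suspension, $\SWF(\Sigma_0)$ is
\[
\hat X=X_{N'}\wedge X''\wedge X'\wedge X'\wedge X_N^*\wedge X_N^*.
\]
Proposition~\ref{integral} and the local maps from $S^0$ show that, for $N'$ large,
\begin{equation}\label{lower}
\delta_\Z(\hat X)\ge-O(1).
\end{equation}

Now let $X$ be any spectrum with a pure class of level at most $O(1)$. A local map $S^c\to X\wedge\hat X$, with $4\mid c$, is adjoint to a local map
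\[
S^c\wedge X_N\wedge X_N\longrightarrow X\wedge X_{N'}\wedge X''\wedge X'\wedge X'.
\]
The target has a good class of level at most $O(1)$: multiply the class $\xi$ of $X_{N'}$ by the pure classes. It pulls back to a good class in $H^*(X_N\wedge X_N)$ of level at most $O(1)-c$. By Proposition~\ref{square}, $c\le-N/2+O(1)$. Thus
\begin{equation}\label{upper}
\delta^\pi(X\wedge\hat X)\le-4N+O(1).
\end{equation}
Taking $X=S^0$ in \eqref{upper} and comparing with \eqref{lower} gives
\[
\delta^\pi(\Sigma_0)\le\delta_\Z(\Sigma_0)-4N+O(1).
\]

Finally, let $(Y,\ft)$ be arbitrary. By handle slides, $Y$ has a surgery presentation whose linking matrix is the sum of a nondegenerate matrix and a zero matrix. By Ohtsuki's diagonalisation lemma \cite{Oh}, there is a connected sum $\Sigma_1$ of lens spaces such that $Y\#\Sigma_1$ is surgery on a link with diagonal linking matrix. Fix a \spinc\ structure on $\Sigma_1$, and mark $Y\#\Sigma_1$ by meridians of the $0$--framed components, with framing zero.

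Since $\ft$ is torsion, a characteristic vector representing it vanishes on the $0$--framed components. So the function $w$ of Lemma~\ref{MO} for $(Y\#\Sigma_1)_n$ is a sum of functions of separate variables, of two kinds. The first are fixed nondegenerate quadratic functions of one variable. The second are $b_1(Y)$ functions of the form
\[
k(s+r_i)+\tfrac12nk^2,
\]
with $r_i$ fixed. For each of these, the function $G$ of Lemma~\ref{legs} is concave, has maximum $0$, and tends to $-\infty$ in both directions. By (T1), (T2) and the K\"unneth formula, $\HF^-((Y\#\Sigma_1)_n)$ is close to $\F[U]$, generated at a level independent of $n$.

By $(*)$, a fixed suspension of $\SWF((Y\#\Sigma_1)_n)$ therefore has a pure class of level at most $O(1)$, uniformly in $n$. So \eqref{upper} applies for all large $n$. Put $\Sigma=\Sigma_1\#\Sigma_0$, which again has a negative definite \spinc\ filling. We conclude from \eqref{lower} and \eqref{upper} that
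\[
\delta^\pi(Y\#\Sigma)\le\delta_\Z(\Sigma_0)-4N+O(1),
\]
where the error term may now depend on $Y$.

The invariants $\delta_\Bbbk$ are additive \cite{BG}. The numbers $\delta_\Bbbk(Y\#\Sigma_1)$ have a lower bound independent of $\Bbbk$, since the twisted complex $\mathit{CF}^+$ over $\Z$ vanishes in low degrees. Hence $\delta_\Bbbk(Y\#\Sigma)\ge\delta_\Z(\Sigma_0)-O(1)$ for all $\Bbbk$. The summand $\Sigma_1$ only suspends the spectrum of $\Sigma_0$, so it does not change $\delta_\Z-\delta^\pi$. Taking $N$ large proves the theorem.\qed

\end{document}
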